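\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\BF}{\mathbf B}
\newcommand{\Pm}{\mathscr P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hess}{\operatorname{Hess}}

\title{\bf A Short Proof of Wasserstein Convergence for Empirical Measures of Subordinated Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Let $\mu_t^B$ be the empirical measure of a reversible diffusion on a compact connected Riemannian manifold $M$, reflected at the boundary and subordinated by a Bernstein function $B$. Let $\mu$ be the invariant probability measure and $\{\la_i\}_{i\ge1}$ the positive eigenvalues of the diffusion. We give a short proof that
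$$\lim_{t\to\infty}t\,\E^x[\W_2(\mu_t^B,\mu)^2]=\sum_{i=1}^\infty\frac{2}{\la_iB(\la_i)}\quad\text{uniformly in }x\in M,$$
and of the accompanying results of Wang and Wu on the limit law and on the rates in critical and higher dimensions. The limit is deduced from a deterministic inequality which compares $\W_2(\nu,\mu)$, for an arbitrary probability measure $\nu$, with a fixed number of Fourier coefficients of $\nu$. The argument applies to every nonzero Bernstein function vanishing at $0$, and the boundary need not be convex.
\end{abstract}

\section{Introduction}

The long time behavior of empirical measures in Wasserstein distance was determined by Wang and Zhu \cite{WZ} for symmetric diffusions on compact manifolds, and by Wang and Wu \cite{WW} for their subordinations. Both papers build on the PDE approach to random matching of Ambrosio, Stra and Trevisan \cite{AST}. See \cite{W23,SW} for extensions to non-symmetric processes and to other Wasserstein distances. The purpose of this paper is to prove all the main results of \cite{WW} by a shorter and more elementary argument, which uses no result of the papers just cited.

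Throughout, $M$ is a compact connected Riemannian manifold of dimension $d$, whose boundary $\partial M$ is smooth or empty, and $\rho$ is the Riemannian distance. We fix $V\in C^2(M)$ for which $\mu(\dd x):=\e^{V(x)}\dd x$ belongs to $\Pm$, the space of probability measures on $M$. Denote by $X_t$ the diffusion with generator $L:=\Delta+\nabla V$, reflected at $\partial M$, and by $P_t$ its semigroup. We write $\nu(f)=\int f\,\dd\nu$. The operator $-L$ has Neumann eigenvalues $0=\la_0<\la_1\le\la_2\le\cdots$ and an orthonormal eigenbasis $\{\phi_i\}_{i\ge0}$ in $L^2(\mu)$ with $\phi_0=1$. By Weyl's law (see \cite{Ch}), there is $\kappa>1$ with
\begin{equation}\label{Weyl}
\kappa^{-1}i^{2/d}\le\la_i\le\kappa i^{2/d},\qquad i\ge1.
\end{equation}

Let $\BF$ be the class of Bernstein functions $B\not\equiv0$ with $B(0)=0$. These functions are nondecreasing, and positive on $(0,\infty)$. For $\alpha\in[0,1]$, put
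$$\BF^\alpha:=\Big\{B\in\BF:\liminf_{\la\to\infty}\la^{-\alpha}B(\la)>0\Big\},\qquad
\BF_\alpha:=\Big\{B\in\BF:\limsup_{\la\to\infty}\la^{-\alpha}B(\la)<\infty\Big\}.$$
Given $B\in\BF$, take a subordinator $S_t^B$, independent of the diffusion, with $\E\e^{-\la S_t^B}=\e^{-tB(\la)}$. The subordinated process and its empirical measure are
$$X_t^B:=X_{S_t^B},\qquad\mu_t^B:=\frac1t\int_0^t\delta_{X_s^B}\,\dd s.$$
The semigroup $P_t^B=\E P_{S_t^B}$ of this Markov process satisfies $P_t^B\phi_i=\e^{-tB(\la_i)}\phi_i$. The symbols $\PP^x,\E^x$ refer to the starting point $x$. For $p>0$ and $\nu_0,\nu_1\in\Pm$, let
$$\W_p(\nu_0,\nu_1):=\inf_\pi\Big(\int_{M\times M}\rho^p\,\dd\pi\Big)^{\frac1{p\vee1}},$$
where $\pi$ runs over the couplings of $\nu_0$ and $\nu_1$. Finally, set
$$\Sigma_r:=\sum_{i=1}^\infty\frac{2\e^{-2r\la_i}}{\la_iB(\la_i)}\quad(r\ge0),\qquad\Sigma:=\Sigma_0\in(0,\infty].$$
By \eqref{Weyl}, $\Sigma<\infty$ if $B\in\BF^\alpha$ and $d<2(1+\alpha)$, while $\Sigma=\infty$ if $B\in\BF_\alpha$ and $d\ge2(1+\alpha)$.

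\begin{thm}[Lower bounds]\label{T1}
Let $B\in\BF$ and $\alpha\in[0,1]$.
\begin{enumerate}
\item[$(1)$] We have $\displaystyle\liminf_{t\to\infty}\inf_{x\in M}t\,\E^x[\W_2(\mu_t^B,\mu)^2]\ge\Sigma$.
\item[$(2)$] If $B\in\BF_\alpha$ and $d>2(1+\alpha)$, then for every $p>0$,
$$\liminf_{t\to\infty}\inf_{x\in M}t^{\frac2{d-2\alpha}}\big(\E^x[\W_p(\mu_t^B,\mu)]\big)^{\frac2{p\wedge1}}>0.$$
\item[$(3)$] If $B\in\BF_\alpha$, $d=2(1+\alpha)$, $M$ is the flat torus $\T^d$ and $V$ is constant, then
$$\liminf_{t\to\infty}\inf_{x\in M}\frac t{\log t}\big(\E^x[\W_1(\mu_t^B,\mu)]\big)^2>0.$$
\end{enumerate}
\end{thm}

\begin{thm}[Upper bounds]\label{T2}
Let $B\in\BF$ and $\alpha\in[0,1]$.
\begin{enumerate}
\item[$(1)$] If $\Sigma<\infty$, in particular if $B\in\BF^\alpha$ and $d<2(1+\alpha)$, then
$$\limsup_{t\to\infty}\sup_{x\in M}t\,\E^x[\W_2(\mu_t^B,\mu)^2]\le\Sigma.$$
\item[$(2)$] If $B\in\BF^\alpha$ and $d>2(1+\alpha)$, then
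$$\limsup_{t\to\infty}\sup_{x\in M}t^{\frac2{d-2\alpha}}\,\E^x[\W_2(\mu_t^B,\mu)^2]<\infty.$$
\item[$(3)$] If $B\in\BF^\alpha$ and $d=2(1+\alpha)$, then
$$\limsup_{t\to\infty}\sup_{x\in M}\frac t{\log t}\,\E^x[\W_2(\mu_t^B,\mu)^2]<\infty.$$
\end{enumerate}
\end{thm}

Together, the two theorems give the next statement for large $t$. For bounded $t$, its upper bounds hold because $\rho$ is bounded, and its lower bounds follow from \eqref{allt} below.

\begin{cor}\label{C3}
For every $B\in\BF$, $t\,\E^x[\W_2(\mu_t^B,\mu)^2]\to\Sigma$ as $t\to\infty$, uniformly in $x\in M$. If $B\in\BF^\alpha\cap\BF_\alpha$, then the following hold with constants independent of $x$ and $t$.
\begin{enumerate}
\item[$(1)$] The limit is finite exactly when $d<2(1+\alpha)$.
\item[$(2)$] If $d>2(1+\alpha)$ and $p\in(0,1]$, then for $t\ge1$,
$$c^{-1}t^{-\frac2{d-2\alpha}}\le\big(\E^x[\W_p(\mu_t^B,\mu)]\big)^{2/p}\le\E^x[\W_2(\mu_t^B,\mu)^2]\le c\,t^{-\frac2{d-2\alpha}}.$$
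\item[$(3)$] If $d=2(1+\alpha)$, then $\E^x[\W_2(\mu_t^B,\mu)^2]\le c\,t^{-1}\log t$ for $t\ge2$. On $\T^d$ with $V$ constant, also $(\E^x[\W_1(\mu_t^B,\mu)])^2\ge c^{-1}t^{-1}\log t$ for $t\ge2$.
\end{enumerate}
\end{cor}

The last result identifies the limit law.

\begin{thm}\label{T4}
Let $B\in\BF$ with $\Sigma<\infty$, and let $\xi:=\sum_{i\ge1}\frac{2\xi_i^2}{\la_iB(\la_i)}$, where the $\xi_i$ are independent standard normal variables. Then
$$\lim_{t\to\infty}\sup_{x\in M}\sup_{a\ge0}\big|\PP^x\big(t\W_2(\mu_t^B,\mu)^2<a\big)-\PP(\xi<a)\big|=0.$$
\end{thm}

These statements contain Theorems 1.1, 1.2, 1.4 and Corollary 1.3 of \cite{WW}. In that paper, $B$ satisfies an additional integrability condition and Theorem \ref{T1}(3) is stated for $B(\la)=\la^\alpha$. Also, the sharp constant in Theorem \ref{T1}(1) and the limit law are obtained there only for empty or convex boundary. The integrability condition was already removed from the upper bounds in \cite{W23}, but we have not found the sharp constant for non-convex boundaries in the literature. For $B(\la)=\la^\alpha$, \cite{SW} goes further than we do in the critical dimension, as it gives the $\W_1$ lower bound on general manifolds.

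To obtain the sharp upper bound, \cite{WZ,WW,W23} smooth $\mu_t^B$ by the heat flow for a time which tends to zero with $1/t$. One must then control the resulting density, a logarithmic mean of it, and higher moments of the gradient of its potential. The sharp lower bound requires a separate argument involving curvature. Here all of this is replaced by Theorem \ref{T5}, a two-sided deterministic inequality with a frequency cutoff that stays \emph{fixed} as $t\to\infty$. The high frequencies enter only through their $H^{-1}$ norm, for which a second moment suffices. On the probabilistic side we work directly under $\PP^x$. One moment formula, Lemma \ref{Lmom}, gives the limiting constant and the central limit theorem, and it also replaces the fourfold Fourier sums used in \cite{WW} in the critical dimension.

Several ingredients are borrowed. The infinitesimal relation between $\W_2$ and the $H^{-1}$ norm is classical \cite[Section 7.6]{Vi}, and it was used in \cite{GKNR} to derive limit laws for smoothed Wasserstein distances. Lemma \ref{Lflow} is a form of an inequality of Peyre \cite{Pe} and Ledoux \cite{Le}, and we prove it with the flow of \cite{DM}. Applying such an inequality at an intermediate measure with density close to $1$ is an idea of Ambrosio and Glaudo \cite[Section 5]{AG}; this is the closest precedent for Theorem \ref{T5} known to us. Lemma \ref{Ltrunc} is the Lipschitz truncation of \cite{AF}, which is used for $\W_1$ lower bounds in \cite{AST,WZ,HMT}. The time discretization for Theorem \ref{T1}(2) and the smoothing for Theorem \ref{T2}(2)--(3) follow \cite{WZ,WW}.

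Section 2 contains the deterministic inequality and Section 3 three lemmas. Sections 4, 5 and 6 are devoted to Theorems \ref{T1}, \ref{T2} and \ref{T4}, in this order. The letter $c$ denotes a positive constant which may change from line to line. It may depend on $M,V,B,\alpha,p$ and on the index attached to it, but not on $x$ or $t$.

\section{Linearization of the Wasserstein distance}

We use two classical facts about the Neumann semigroup on a compact manifold, neither of which requires convexity. First, by elliptic regularity \cite{GT}, for $f\in L^2(\mu)$ and $r>0$ the function $P_rf$ belongs to $C^2(M)$ and its gradient is tangent to $\partial M$. In particular $\phi_i\in C^2(M)$. Second, the heat kernel with respect to $\mu$ satisfies the Gaussian bound (see \cite{Da,SC})
\begin{equation}\label{heat}
0<p_r(x,y)=\sum_{i=0}^\infty\e^{-r\la_i}\phi_i(x)\phi_i(y)\le c\,r^{-d/2}\e^{-\rho(x,y)^2/(cr)},\qquad r\in(0,1].
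\end{equation}
Balls of radius $s$ have measure at most $cs^d$. Hence, integrating \eqref{heat} over the shells $k\sqrt r\le\rho(x,\cdot)<(k+1)\sqrt r$, and using that $\rho$ is bounded when $r>1$, we get
\begin{equation}\label{move}
\E^x[\rho(x,X_r)^2]\le cr,\qquad\text{and so}\qquad\W_2(\nu,\nu P_r)^2\le cr,\qquad r\ge0,\ \nu\in\Pm.
\end{equation}
Here $\nu P_r$ is the law of $X_r$ when $X_0$ has law $\nu$.

For $\nu\in\Pm$ and $n\ge1$, define
$$H_n(\nu):=\Big(\sum_{i=1}^n\frac{\nu(\phi_i)^2}{\la_i}\Big)^{1/2},\qquad
T_n(\nu):=\Big(\sum_{i>n}\frac{\nu(\phi_i)^2}{\la_i}\Big)^{1/2}\in[0,\infty].$$

\begin{thm}\label{T5}
For every $n\ge1$ there is a constant $c_n$ such that
$$-c_nH_n(\nu)^2\le\W_2(\nu,\mu)-H_n(\nu)\le c_nH_n(\nu)^2+3T_n(\nu),\qquad\nu\in\Pm.$$
\end{thm}

What matters is that the coefficient of $T_n$ does not depend on $n$. It comes from the following lemma, in which $\|\eta\|_{-1}^2:=\sum_{i\ge1}\eta(\phi_i)^2/\la_i$ for a signed measure $\eta$.

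\begin{lem}\label{Lflow}
Let $\nu_0,\nu_1\in\Pm$ satisfy $\nu_0\ge a\mu$ and $\nu_1\ge b\mu$, where $a,b\ge0$ and $a+b>0$. Then
$$\W_2(\nu_0,\nu_1)\le\frac2{\sqrt a+\sqrt b}\,\|\nu_1-\nu_0\|_{-1}.$$
\end{lem}

\begin{proof}
Replacing $\nu_j$ by $\nu_jP_r$ preserves the hypotheses and does not increase the right-hand side. By \eqref{move}, it therefore suffices to treat these smoothed measures and let $r\downarrow0$. So we may assume that $\nu_j=g_j\mu$ with $0<g_j\in C^2(M)$, and that $u:=(-L)^{-1}(g_1-g_0)$ is $C^2$ with gradient tangent to $\partial M$. Note that $\mu(|\nabla u|^2)=\|\nu_1-\nu_0\|_{-1}^2$.

For $s\in[0,1]$, put $g_s:=(1-s)g_0+sg_1$ and $Z_s:=\nabla u/g_s$. This vector field is $C^1$ and tangent to $\partial M$, so it generates a flow $\Phi_s$ on $M$. Since
$$\partial_s(g_s\e^V)+\operatorname{div}(g_s\e^VZ_s)=(g_1-g_0+Lu)\e^V=0,$$
Liouville's formula shows that $\Phi_s$ maps $\nu_0$ to $g_s\mu$. As $\rho(x,\Phi_1(x))\le\int_0^1|Z_s|(\Phi_s(x))\,\dd s$, Minkowski's inequality gives
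$$\W_2(\nu_0,\nu_1)\le\int_0^1\mu\Big(\frac{|\nabla u|^2}{g_s}\Big)^{1/2}\dd s\le\|\nu_1-\nu_0\|_{-1}\int_0^1\frac{\dd s}{\sqrt{(1-s)a+sb}}.$$
The last integral equals $2/(\sqrt a+\sqrt b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Write $H,T,W$ for $H_n(\nu),T_n(\nu),\W_2(\nu,\mu)$, and note that $|\nu(\phi_i)|\le\sqrt{\la_i}\,H$ for $1\le i\le n$.

(a) \emph{Upper bound.} Let $g:=1+\sum_{i=1}^n\nu(\phi_i)\phi_i$ and $\delta:=\|g-1\|_\infty\le c_nH$. Then $\|g\mu-\mu\|_{-1}=H$ and $\|\nu-g\mu\|_{-1}=T$. If $\delta\le\frac12$, then $g\mu\in\Pm$ and $g\mu\ge(1-\delta)\mu$. Two applications of Lemma \ref{Lflow} yield
$$W\le\W_2(\mu,g\mu)+\W_2(g\mu,\nu)\le\frac{2H}{1+\sqrt{1-\delta}}+\frac{2T}{\sqrt{1-\delta}}\le(1+\delta)H+3T.$$
If $\delta>\frac12$, the same lemma with $a=1$ and $b=0$ gives $W\le2(H+T)\le(1+2\delta)H+2T$. In both cases $W\le H+2c_nH^2+3T$.

(b) \emph{Lower bound.} We may assume $W<H$. The function $f:=H^{-1}\sum_{i=1}^n\la_i^{-1}\nu(\phi_i)\phi_i$ satisfies
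$$\nu(f)-\mu(f)=H,\qquad\mu(|\nabla f|^2)=1,\qquad\|\Hess f\|_\infty\le c_n.$$
Along any curve in $M$ of length $\ell$ starting at $y$, we have $|\nabla f|\le|\nabla f|(y)+c_n\ell$. Taking the infimum over curves from $y$ to $z$, we obtain
$$f(z)-f(y)\le|\nabla f|(y)\rho(y,z)+c_n\rho(y,z)^2.$$
Integrate this against an optimal coupling in which $y$ has law $\mu$ and $z$ has law $\nu$. By the Cauchy--Schwarz inequality, $H\le W+c_nW^2\le W+c_nH^2$.
\end{proof}

\section{Three lemmas}

Let $B\in\BF$. For a bounded measurable function $F$ with $\mu(F)=0$, set
$$\Psi_t(F):=\frac1{\sqrt t}\int_0^tF(X_s^B)\,\dd s,\qquad
\sigma(F)^2:=2\int_0^\infty\mu(FP_s^BF)\,\dd s=\sum_{i=1}^\infty\frac{2\mu(F\phi_i)^2}{B(\la_i)}.$$
We abbreviate $\psi_i(t):=\Psi_t(\phi_i)=\sqrt t\,\mu_t^B(\phi_i)$. The first lemma is the classical method of moments, with an explicit error term.

\begin{lem}\label{Lmom}
Let $m_k$ be the $k$-th moment of the standard normal law. For every $k\ge1$ there is a constant $c_k$, independent of $F$, such that
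$$\big|\E^x[\Psi_t(F)^k]-m_k\sigma(F)^k\big|\le c_k\|F\|_\infty^k\,t^{-1/2},\qquad x\in M,\ t\ge1.$$
\end{lem}

\begin{proof}
Assume $\|F\|_\infty=1$. Let $\Pi f:=\mu(f)$ and $R_s:=P_s^B-\Pi$. Since $p_1$ is bounded, the spectral gap gives $\|P_sf-\mu(f)\|_\infty\le c\e^{-\la_1s}\|f\|_\infty$ for $s\ge1$, and this bound is trivial for $s\le1$. Averaging over the subordinator, we get
\begin{equation}\label{mix}
\|R_sf\|_\infty\le c\e^{-B(\la_1)s}\|f\|_\infty,\qquad s\ge0.
\end{equation}
By the Markov property,
$$t^{k/2}\,\E^x[\Psi_t(F)^k]=k!\int_{s_l\ge0,\ s_1+\dots+s_k\le t}\big(P_{s_1}^BFP_{s_2}^BF\cdots P_{s_k}^BF\big)(x)\,\dd s_1\cdots\dd s_k,$$
where each operator acts on everything to its right. Substituting $P_{s_l}^B=\Pi+R_{s_l}$ produces one term for each word of length $k$ in the letters $\Pi$ and $R$. By \eqref{mix}, a word containing $\Pi$ exactly $j$ times contributes $O(t^j)$. Since $\mu(F)=0$, a word contributes nothing if it ends with $\Pi$ or has two adjacent letters $\Pi$. Every other word has $j\le(k-1)/2$, except for $\Pi R\,\Pi R\cdots\Pi R$ when $k=2j$ is even. After integration in $s_1,s_3,\dots,s_{k-1}$, this word contributes
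$$\frac{k!}{j!}\int_{[0,\infty)^j}\big((t-v_1-\dots-v_j)^+\big)^j\prod_{l=1}^j\mu(FR_{v_l}F)\,\dd v=\frac{k!}{j!}\,t^j\Big(\frac{\sigma(F)^2}2\Big)^j+O(t^{j-1}).$$
Here we used \eqref{mix} and $|((t-v)^+)^j-t^j|\le jt^{j-1}v$ for $v\ge0$. It remains to recall that $m_{2j}=(2j)!/(2^jj!)$ and that the odd moments vanish.
\end{proof}

The second lemma controls infinitely many frequencies at once, from any starting point.

\begin{lem}\label{Ltail}
There is a constant $c$ such that for every sequence $w_1\ge w_2\ge\dots\ge0$,
$$\E^x\sum_{i=1}^\infty w_i\psi_i(t)^2\le c\sum_{i=1}^\infty\frac{w_i}{B(\la_i)},\qquad x\in M,\ t>0.$$
\end{lem}

\begin{proof}
The Markov property gives
$$\E^x[\psi_i(t)^2]=\frac2t\int_0^t\E^x[\phi_i(X_s^B)^2]\int_0^{t-s}\e^{-B(\la_i)v}\,\dd v\,\dd s\le\frac2{B(\la_i)}\,\E^x[\mu_t^B(\phi_i^2)].$$
Taking $r=1\wedge\la_n^{-1}$ in \eqref{heat} and using \eqref{Weyl}, we find
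$$\sum_{i=1}^n\phi_i(y)^2\le\e\,p_r(y,y)\le cn,\qquad y\in M,\ n\ge1.$$
The sequence $b_i:=w_i/B(\la_i)$ is nonincreasing, so summation by parts yields $\sum_ib_i\phi_i(y)^2\le c\sum_ib_i$ for all $y$. Combining this with the first display completes the proof.
\end{proof}

The third lemma is needed only for Theorem \ref{T1}(3).

\begin{lem}\label{Ltrunc}
Let $M=\T^d$ and let $V$ be constant. There is a constant $c$ such that for any $u\in C^1(\T^d)$ and $\beta>0$, some $2\beta$-Lipschitz function $v$ satisfies
$$\mu(|\nabla u|^2)\le\mu(\langle\nabla u,\nabla v\rangle)+c\beta^{-2}\mu(|\nabla u|^4).$$
\end{lem}

\begin{proof}
View $u$ as a periodic function on $\R^d$. Let $G(y)$ be $2^d$ times the supremum of the averages of $|\nabla u|$ over the balls centered at $y$. Then $G\ge|\nabla u|$, and $\mu(G^4)\le c\mu(|\nabla u|^4)$ by the Hardy--Littlewood maximal inequality on $L^4(\T^d)$ (see \cite{St}).

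Let $\ell=|y-z|>0$. Integration along rays shows that the average of $|u-u(y)|$ over the ball of center $y$ and radius $\ell$ is at most $2^{-d}\ell G(y)$, and likewise for $z$. The ball with diameter $[y,z]$ lies in both balls and has $2^{-d}$ times their volume. Averaging over it gives $|u(y)-u(z)|\le\ell\,(G(y)+G(z))$.

Thus $u$ is $2\beta$-Lipschitz on $E:=\{G\le\beta\}\subset\T^d$. Put $v(y):=\inf_{z\in E}\{u(z)+2\beta\rho(y,z)\}$, or $v:=0$ if $E$ is empty. Then $v$ is $2\beta$-Lipschitz and equals $u$ on $E$, so $\nabla v=\nabla u$ a.e.\ on $E$. Almost everywhere outside $E$,
$$\langle\nabla u,\nabla u-\nabla v\rangle\le G(G+2\beta)\le3\beta^{-2}G^4.$$
Integrating this proves the claim.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Proof of Theorem \ref{T1}(1)}

Let $\Xi_n(t):=\sum_{i=1}^n\psi_i(t)^2/\la_i=tH_n(\mu_t^B)^2$. For fixed $n$, Lemma \ref{Lmom} with $k=2$ and $k=4$ gives
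\begin{equation}\label{Xi}
\lim_{t\to\infty}\sup_{x\in M}\Big|\E^x[\Xi_n(t)]-\sum_{i=1}^n\frac2{\la_iB(\la_i)}\Big|=0,\qquad\sup_{t\ge1,\,x\in M}\E^x[\Xi_n(t)^2]<\infty.
\end{equation}
Theorem \ref{T5} for $\nu=\mu_t^B$, multiplied by $\sqrt t$, reads
\begin{equation}\label{key}
-\frac{c_n\Xi_n(t)}{\sqrt t}\le\sqrt t\,\W_2(\mu_t^B,\mu)-\sqrt{\Xi_n(t)}\le\frac{c_n\Xi_n(t)}{\sqrt t}+3\Big(\sum_{i>n}\frac{\psi_i(t)^2}{\la_i}\Big)^{1/2}.
\end{equation}
By \eqref{Xi}, the term $c_n\Xi_n(t)/\sqrt t$ tends to $0$ in $L^2(\PP^x)$, uniformly in $x$. So the first inequality in \eqref{key} and the triangle inequality in $L^2(\PP^x)$ imply
$$\liminf_{t\to\infty}\inf_{x\in M}t\,\E^x[\W_2(\mu_t^B,\mu)^2]\ge\sum_{i=1}^n\frac2{\la_iB(\la_i)}.$$
Now let $n\to\infty$.\qed

\subsection{Proof of Theorem \ref{T1}(2)}

Put $q:=p\wedge1$. We show that whenever $B\in\BF_\alpha$ and $d>2\alpha$,
\begin{equation}\label{allt}
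\E^x[\W_p(\mu_t^B,\mu)]\ge c\,t^{-\frac q{d-2\alpha}},\qquad x\in M,\ t\ge1.
\end{equation}
For $\ve,h\in(0,1]$, consider the random set and test function
$$A:=\{X_{jh}^B:j=0,1,\dots,\lfloor t/h\rfloor\},\qquad f:=1\wedge\frac{\rho(\cdot,A)^2}{\ve^2}.$$
Since $|f(y)-f(z)|\le1\wedge(2\rho(y,z)/\ve)\le(2\rho(y,z)/\ve)^q$ and $\W_q\le\W_p$, we have
$$(2/\ve)^q\,\W_p(\mu_t^B,\mu)\ge\mu(f)-\mu_t^B(f).$$
As $f=1$ outside a union of at most $1+t/h$ balls of radius $\ve$, we have $\mu(f)\ge1-c(1+t/h)\ve^d$. Next, let $s\in[0,t]$ and $j=\lfloor s/h\rfloor$, so that $\rho(X_s^B,A)\le\rho(X_s^B,X_{jh}^B)$. Use the Markov property at time $jh$, condition on the subordinator, and apply \eqref{move}. This gives
$$\E^x[f(X_s^B)]\le\E\big[1\wedge(cS_h^B/\ve^2)\big]\le c\,\E\big[1-\e^{-S_h^B/\ve^2}\big]\le chB(\ve^{-2})\le ch\ve^{-2\alpha}.$$
Consequently,
$$(2/\ve)^q\,\E^x[\W_p(\mu_t^B,\mu)]\ge1-c\big(\ve^d+t\ve^d/h+h\ve^{-2\alpha}\big).$$
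For $\eta\in(0,1)$, choose $\ve:=(\eta^2/t)^{1/(d-2\alpha)}$ and $h:=\eta\ve^{2\alpha}$. Each of the three terms in the parentheses is then at most $\eta$. Fixing $\eta$ small enough proves \eqref{allt}.\qed

\subsection{Proof of Theorem \ref{T1}(3)}

We use the real trigonometric eigenbasis, for which $|\phi_i|^2\le2$ and $|\nabla\phi_i|^2\le2\la_i$. Let $t\ge1$, $r:=t^{-1/(4d)}$ and
$$u:=\sum_{i=1}^\infty\frac{\e^{-r\la_i}}{\la_i}\psi_i(t)\phi_i.$$
For Lipschitz $v$ we have $\mu(\langle\nabla u,\nabla v\rangle)=\sqrt t\,(\mu_t^B-\mu)(P_rv)$. Moreover, $P_r$ is convolution with a probability measure, so it does not increase Lipschitz constants. Lemma \ref{Ltrunc} therefore gives
\begin{equation}\label{W1}
\mu(|\nabla u|^2)\le2\beta\sqrt t\,\W_1(\mu_t^B,\mu)+c\beta^{-2}\mu(|\nabla u|^4),\qquad\beta>0.
\end{equation}
To estimate the two integrals, observe that for $y\in\T^d$ and $1\le j\le d$,
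$$\partial_ju(y)=\Psi_t(F_{y,j}),\qquad F_{y,j}:=\sum_{i=1}^\infty\frac{\e^{-r\la_i}}{\la_i}\partial_j\phi_i(y)\,\phi_i.$$
The bounds on $\phi_i$, the identity $\mu(|\nabla\phi_i|^2)=\la_i$ and \eqref{Weyl} yield
$$\|F_{y,j}\|_\infty\le cr^{-d/2}=ct^{1/8},\qquad\sigma(F_{y,j})^2\le2\Sigma_r,\qquad\sum_{j=1}^d\int_{\T^d}\sigma(F_{y,j})^2\mu(\dd y)=\Sigma_r.$$
Thus, for $k=2$ and $k=4$, the error in Lemma \ref{Lmom} is bounded, and
$$\E^x[\mu(|\nabla u|^2)]\ge\Sigma_r-c,\qquad\E^x[\mu(|\nabla u|^4)]\le c(\Sigma_r^2+1).$$
Since $B\in\BF_\alpha$ and $1+\alpha=d/2$, we have $\la_iB(\la_i)\le ci$. Keeping only the terms with $\la_i\le1/r$, we see that $\Sigma_r\ge c\log t$ for large $t$. Take expectations in \eqref{W1} with $\beta=K\sqrt{\Sigma_r}$. For large $t$ this gives
$$\tfrac12\Sigma_r\le2K\sqrt{t\Sigma_r}\;\E^x[\W_1(\mu_t^B,\mu)]+cK^{-2}\Sigma_r.$$
Fixing $K$ with $cK^{-2}\le\frac14$, we conclude that $\E^x[\W_1(\mu_t^B,\mu)]\ge(8K)^{-1}\sqrt{\Sigma_r/t}\ge c\sqrt{t^{-1}\log t}$.\qed

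\section{Proof of Theorem \ref{T2}}

(1) Lemma \ref{Ltail} with $w_i=1/\la_{i\vee n}$ gives, for all $x$ and $t$,
$$\E^x\sum_{i>n}\frac{\psi_i(t)^2}{\la_i}\le c\sum_{i=1}^\infty\frac1{\la_{i\vee n}B(\la_i)}.$$
Since $\Sigma<\infty$, the right-hand side tends to $0$ as $n\to\infty$, by dominated convergence. Hence \eqref{key} and \eqref{Xi} imply
\begin{equation}\label{approx}
\lim_{n\to\infty}\limsup_{t\to\infty}\sup_{x\in M}\E^x\Big[\big|\sqrt t\,\W_2(\mu_t^B,\mu)-\sqrt{\Xi_n(t)}\big|^2\Big]=0.
\end{equation}
By \eqref{Xi}, $\limsup_{t\to\infty}\sup_x\E^x[\Xi_n(t)]\le\Sigma$ for every $n$. The assertion follows from the triangle inequality in $L^2(\PP^x)$.

(2) and (3). Let $r\in(0,1]$. By \eqref{move} and Lemma \ref{Lflow} with $a=1$, $b=0$,
$$\W_2(\mu_t^B,\mu)^2\le cr+8\|\mu_t^BP_r-\mu\|_{-1}^2=cr+\frac8t\sum_{i=1}^\infty\frac{\e^{-2r\la_i}}{\la_i}\psi_i(t)^2.$$
So Lemma \ref{Ltail} gives $\E^x[\W_2(\mu_t^B,\mu)^2]\le c(r+\Sigma_r/t)$. For $B\in\BF^\alpha$, \eqref{Weyl} and comparison with an integral yield
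$$\Sigma_r\le c\sum_{i=1}^\infty i^{-\frac{2(1+\alpha)}d}\e^{-2ri^{2/d}/\kappa}\le
\begin{cases}
c\,r^{1+\alpha-\frac d2},&d>2(1+\alpha),\\
c\log(1+r^{-1}),&d=2(1+\alpha).
\end{cases}$$
In both cases the choice $r=t^{-2/(d-2\alpha)}$, $t\ge1$, finishes the proof.\qed

\section{Proof of Theorem \ref{T4}}

Take arbitrary sequences $t_m\to\infty$ and $x_m\in M$, and work under $\PP^{x_m}$. For $F=\sum_{i=1}^n\vartheta_i\phi_i$ with $\vartheta\in\R^n$, Lemma \ref{Lmom} shows that all moments of $\Psi_{t_m}(F)$ converge to those of the centered normal law with variance $\sum_{i=1}^n2\vartheta_i^2/B(\la_i)$. By the method of moments and the Cram\'er--Wold theorem, $(\psi_i(t_m))_{i\le n}$ converges in law to $(\sqrt{2/B(\la_i)}\,\xi_i)_{i\le n}$. Hence $\Xi_n(t_m)$ converges in law to the $n$-th partial sum of $\xi$.

These partial sums increase to $\xi$, which is finite a.s.\ because $\E\xi=\Sigma$. By \eqref{approx} and the approximation theorem for weak convergence \cite[Theorem 3.2]{Bi}, $\sqrt{t_m}\,\W_2(\mu_{t_m}^B,\mu)$ converges in law to $\sqrt\xi$. The law of $\xi$ has no atoms, since the first summand has a density and is independent of the others. Therefore the distribution functions converge uniformly in $a$. As the sequences $(t_m)$ and $(x_m)$ were arbitrary, the convergence is also uniform in $x$.\qed

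\end{document}
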